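# The polyurethane group and a sharp form of skeletal equidistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant determined the orbits of the polyurethane group $\mathscr P_n$ and deduced an equidistribution theorem for preimages under stack-sorting and reversal. We strengthen both theorems. We determine $\mathscr P_n$ itself for every $n$, and the group it induces on each orbit. More generally, we determine the Bender–Knuth group of every series-parallel poset. We then characterize the tree readings for which equidistribution holds. Finally, we compute $|s^{-2}(\pi)|$ from the skeleton of $\pi$ by a polynomial-time recurrence. This answers both open problems in Defant's paper.

## 1. Introduction

Let $S_n$ be the set of permutations of $[n]$, written as words. Write a word with distinct entries as $LMR$, where $M$ is its largest entry. Its *decreasing binary tree* has root $M$, and its left and right subtrees are the trees of $L$ and $R$. The unlabelled tree is the *skeleton* of the word. West's stack-sorting map fixes the empty word and satisfies $s(LMR)=s(L)s(R)M$.

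The *polyurethane toggle* $p_i:S_n\to S_n$ swaps $i$ and $i+1$ if a larger entry lies between them, and otherwise does nothing. Put $\mathscr P_n=\langle p_1,\dots,p_{n-1}\rangle$, and note that $p_{n-1}=1$.

The permutations with skeleton $T$ correspond to the linear extensions of $T$, with the root as largest element. On them, $p_i$ is the *Bender–Knuth involution*: it swaps the labels $i$ and $i+1$ if they label incomparable elements.

### Previous results

Defant [4, Theorems 3.1 and 3.2] proved the following.

* **Orbit theorem.** Two permutations lie in the same $\mathscr P_n$-orbit if and only if they have the same skeleton.
* **Equidistribution theorem.** Let $\mathfrak s$ be a composition of copies of $s$ and reversal, with $s$ applied first. If $\pi$ and $\pi'$ have the same skeleton, then some bijection $\mathfrak s^{-1}(\pi)\to\mathfrak s^{-1}(\pi')$ preserves the skeleton and Zeilberger's statistic $\operatorname{zeil}$.

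Albert and Bouvel [1] had earlier constructed a skeleton-preserving bijection, by relabelling, when $\pi$ avoids $231$ and $\pi'$ avoids $132$.

Defant noted that $\mathscr P_3\cong C_2$ and that $\mathscr P_4$ is dihedral of order $12$. He asked for the isomorphism types, or even just the orders, of the groups $\mathscr P_n$. He also asked for a method of computing $|s^{-2}(\pi)|$ from the skeleton of $\pi$. I know of no earlier solution to either problem.

For individual posets, Chiang et al. [3] classified the series-parallel posets whose Bender–Knuth group is primitive or is the full symmetric group.

### New results

Groups act on the right. We write $\Sigma_m$ for the symmetric group and $G'$ for the commutator subgroup of $G$. Put $\mathcal A_m=\{A\subseteq[m]:|A|\ge3\}$. For groups $G_3,\dots,G_m$, define
$$W(G_3,\dots,G_m)=\Big(\prod_{A\in\mathcal A_m}G_{|A|}\Big)\rtimes\Sigma_m,\qquad ((x_A),w)\,((y_A),v)=((x_Ay_{Aw}),wv).$$

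**Theorem A.** Let $n\ge2$ and $m=n-1$.

1. There are homomorphisms $\varepsilon_1,\dots,\varepsilon_{n-2}:\mathscr P_n\to\mathbb F_2$ with $\varepsilon_j(p_i)=\delta_{ij}$. They identify $\mathscr P_n/\mathscr P_n'$ with $\mathbb F_2^{\,n-2}$.
2. We have $\mathscr P_n\cong K_n\rtimes\Sigma_m\le W(\mathscr P_3,\dots,\mathscr P_m)$, where $K_n$ consists of the tuples $(x_A)$ satisfying
$$\varepsilon_j(x_A)=\sum_{D\subseteq A,\ |D|\ge3}\binom{|D|-2}{|A|-1-j}\varepsilon_1(x_D)\qquad(A\in\mathcal A_m,\ 2\le j\le|A|-2).\tag{1}$$
3. The order is given by
$$|\mathscr P_n|=(n-1)!\prod_{k=3}^{n-1}\left(\frac{|\mathscr P_k|}{2^{k-3}}\right)^{\binom{n-1}{k}}.$$
Moreover, $\log|\mathscr P_n|=\Theta(\mathrm{Bell}_n)$, where $\mathrm{Bell}_n$ is the $n$th Bell number.

For $n=3,\dots,7$ the orders are
$$2,\qquad 12,\qquad 2304,\qquad 2^{24}\cdot3^8\cdot5,\qquad 2^{96}\cdot3^{37}\cdot5^2.$$
The proof also identifies the action on $S_n$.

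The orbit theorem says that $\mathscr P_n$ is transitive on each skeleton class. Theorem 5.1 below determines this transitive group, including its exact order, by a recursion valid for all series-parallel posets. For trees it has the following closed-form consequence.

A *profile* of a rooted tree is the sequence $(n_0,\dots,n_r)$, with $r\ge0$, of subtree sizes along the path from the root to a vertex with at least two children.

**Theorem B.** Let $\mathcal T$ be a set of $n$-vertex rooted trees. Consider the group generated by the Bender–Knuth involutions on the disjoint union of their sets of linear extensions. Apart from the multiplicity of $C_2$, it has the same composition factors as
$$\prod_{(n_0,\dots,n_r)}(\Sigma_{n_r-1})^{\binom{n_0-1}{n_1}\cdots\binom{n_{r-1}-1}{n_r}},$$
where the product runs over the distinct profiles occurring in $\mathcal T$.

We next state the strengthening of the equidistribution theorem. A *reading* is a map $F:S_n\to S_n$ obtained by fixing an ordering of the vertices of each skeleton and listing the labels of the tree of $\sigma$ in that order. It is *contiguous* if, in each skeleton, every vertex together with its descendants occupies consecutive places.

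Examples of contiguous readings are $s$ (postorder), reversal, preorder, and bubble sort $b(LMR)=b(L)RM$. For a composition of readings $\mathfrak f=F_r\circ\dots\circ F_1$, the *history* of $\sigma$ is the list of skeletons of $\sigma,F_1(\sigma),F_2(F_1(\sigma)),\dots,\mathfrak f(\sigma)$.

**Theorem C.**

1. Suppose $F_1,\dots,F_r$ are contiguous. Whenever $\pi$ and $\pi'$ have the same skeleton, there is a unique history-preserving bijection $\mathfrak f^{-1}(\pi)\to\mathfrak f^{-1}(\pi')$. A statistic is preserved by all these bijections if and only if it is a function of the history.
2. Suppose a reading $F$ is not contiguous. Then there are $\pi,\pi'$ with the same skeleton such that some skeleton occurs in $F^{-1}(\pi)$ but not in $F^{-1}(\pi')$.

Part 1 contains Defant's equidistribution theorem, because $\operatorname{zeil}(\sigma)$ is determined by the skeletons of $\sigma$ and $s(\sigma)$ [4, proof of Theorem 3.2].

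**Theorem D.** For $\pi\in S_n$, recurrence (7) computes $|s^{-2}(\pi)|$ from the skeleton of $\pi$ in $O(n^5)$ arithmetic operations.

The main work is in Theorems A and B. Their proofs use strand deletion and Brunnian subgroups. These notions come from braid theory and were studied for planar braids by Bardakov, Kumar and Singh [2].

## 2. Erasing strands

Define
$$\Gamma_m=\big\langle t_1,\dots,t_{m-1}\ \big|\ t_i^2,\ \ (t_it_j)^2\ (|i-j|\ge2),\ \ (t_it_{i+1})^6\big\rangle,$$
with $\Gamma_0=\Gamma_1=1$. The Bender–Knuth involutions of every $m$-element poset satisfy these relations [5]. Hence so do the polyurethane toggles.

Let $g\mapsto\bar g$ be the map $\Gamma_m\to\Sigma_m$ sending $t_i$ to $(i\ \,i{+}1)$. Its kernel $\Pi_m$ is the normal closure of the elements $z_i=(t_it_{i+1})^3$. These satisfy $z_i^2=1$.

The group $\Gamma_m'$ is the normal closure of the elements $c_i=(t_it_{i+1})^2$. Since $c_i^3=1$ and $t_i$ inverts $c_i$, we have $c_i=[c_i,t_i]$. This gives two facts.

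* **(F1)** $\Gamma_m'=[\Gamma_m',\Gamma_m]$.
* **(F2)** A quotient of $\Gamma_m$ in which every element has $2$-power order is abelian.

Let $\varepsilon_j:\Gamma_m\to\mathbb F_2$ count occurrences of $t_j$ modulo $2$. We identify $\psi\in\mathbb F_2^{m-1}$ with the character $\sum_j\psi_j\varepsilon_j$. For a quotient $G$ of $\Gamma_m$, put
$$X(G)=\operatorname{Hom}(G,\mathbb F_2)\subseteq\mathbb F_2^{m-1}.$$
Since $G$ is generated by involutions, $G'$ is the common kernel of $X(G)$.

Draw a word $g$ in the $t_i$ as a wiring diagram, naming each strand by its starting position. For $A\subseteq[m]$, let $g|_A$ be the word that remains after erasing the strands outside $A$. Formally, $t_i|_A=t_{|A\cap[i]|}$ if $i,i+1\in A$, the word $t_i|_A$ is empty otherwise, and
$$(gh)|_A=g|_A\;h|_{A\bar g}.\tag{2}$$

In $z_i$, each pair of the three moving strands crosses twice. Therefore, in $\Gamma_{|A|}$,
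$$z_i|_A=\begin{cases}z_{|A\cap[i]|}&\text{if }\{i,i+1,i+2\}\subseteq A,\\ 1&\text{otherwise.}\end{cases}\tag{3}$$
So the relator $z_i^2$ restricts to $1$. Each of the other relators restricts to a relator or to the empty word. All relators induce the trivial permutation. Thus $g\mapsto g|_A$ is a well-defined map $\Gamma_m\to\Gamma_{|A|}$.

By (2), this map is a homomorphism on $\Pi_m$, and
$$(hgh^{-1})|_A=h|_A\;g|_{A\bar h}\;(h|_A)^{-1}\qquad(g\in\Pi_m,\ h\in\Gamma_m).\tag{4}$$

For $j\in[k]$, let $E_j=\{g\in\Pi_k:g|_{[k]\setminus\{j\}}=1\}$. By (4), $h^{-1}E_jh=E_{j\bar h}$. Hence the *Brunnian subgroup* $B_k=\bigcap_jE_j$ is normal in $\Gamma_k$. Since strands can be erased one at a time, elements of $B_k$ restrict to $1$ on every proper subset of $[k]$.

The next lemma is the key step.

**Lemma 2.1.** Let $k\ge3$, and let $N$ be a normal subgroup of $\Gamma_k$ whose image in $\Sigma_k$ contains the alternating group. Then
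$$\Gamma_k'\subseteq(B_k\cap\Gamma_k')\,N.$$

*Proof.* Put $Q=\Gamma_k/B_kN$. Since $N$ is transitive on $[k]$, the subgroups $E_j$ are conjugate under $N$. So they all have the same image $E$ in $Q$. Conjugation permutes the $E_j$, so $E$ is normal in $Q$.

By (3), $z_i\in E_i$. Hence $E$ is the image of all of $\Pi_k$. In particular, $E$ is generated by elements of order at most $2$, and $[Q:E]\le2$.

Each $E_j$ is normal in $\Pi_k$, so
$$[\cdots[[E_1,E_2],E_3],\dots,E_k]\subseteq E_1\cap\dots\cap E_k=B_k.$$
Passing to $Q$ shows that $E$ is nilpotent. In a nilpotent group, the elements of $2$-power order form a subgroup. Thus every element of $E$, and hence of $Q$, has $2$-power order.

By (F2), $Q$ is abelian, so $\Gamma_k'\subseteq B_kN$. By (F1),
$$\Gamma_k'=[\Gamma_k',\Gamma_k]\subseteq[B_k,\Gamma_k]N\subseteq(B_k\cap\Gamma_k')N.\qquad\square$$

Next we find all linear relations among the parities $\varepsilon_j(g|_A)$. For $|D|\ge2$, put
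$$\alpha_D(g)=\varepsilon_1(g|_D).$$
When $|D|=2$, this equals $1$ exactly when $\bar g$ inverts the pair $D$. For $\psi\in\mathbb F_2^{k-1}$ and $2\le d\le k$, put
$$\widehat\psi(d)=\sum_{j=1}^{k-1}\psi_j\binom{d-2}{k-1-j}\in\mathbb F_2.$$

**Lemma 2.2.** For $g\in\Gamma_m$, $A\subseteq[m]$ with $|A|=k\ge2$, and $\psi\in\mathbb F_2^{k-1}$,
$$\psi(g|_A)=\sum_{D\subseteq A,\ |D|\ge2}\widehat\psi(|D|)\,\alpha_D(g).$$

*Proof.* By linearity, take $\psi=\varepsilon_j$, and put $q=k-1-j$. We compare the contributions of a single crossing in the diagram of $g$. It contributes to neither side unless both its strands lie in $A$.

Suppose they do, and suppose that exactly $u$ strands of $A$ occupy higher positions at that moment. The crossing becomes $t_{k-1-u}$ in $g|_A$. So it contributes to the left side exactly when $u=q$.

It becomes $t_1$ in $g|_D$ exactly when $D$ consists of its two strands and some of those $u$ strands. Its contribution to the right side is therefore $\sum_r\binom ur\binom rq$. This is $0$ if $u<q$, and $\binom uq2^{u-q}$ otherwise. So it is odd exactly when $u=q$. $\square$

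**Lemma 2.3.** The homomorphism $\alpha=(\alpha_D)_{D\in\mathcal A_m}:\Pi_m\to\mathbb F_2^{\mathcal A_m}$ is surjective.

*Proof.* By (4), the image is invariant under the action of $\Sigma_m$ on coordinates. By (3), $\alpha_D(z_i)=1$ exactly when
$$\{i,i+1,i+2\}\subseteq D\subseteq\{i,\dots,m\}.$$
So $\alpha(z_i)$ is the basis vector $e_{\{i,\dots,m\}}$ plus basis vectors indexed by smaller sets. Every size from $3$ to $m$ occurs as $m-i+1$. Induction on $|D|$ now shows that the image contains every $e_D$. $\square$

## 3. The image in a wreath product

For $3\le k\le m$, let $G_k=\Gamma_k/N_k$. By (2), the formula
$$\Phi(g)=\big((g|_A\,N_{|A|})_{A\in\mathcal A_m},\ \bar g\big)$$
defines a homomorphism $\Phi:\Gamma_m\to W(G_3,\dots,G_m)$. Let $U_A$ be the copy of $G_{|A|}'$ in coordinate $A$, and put $U=\prod_AU_A$.

**Proposition 3.1.** Suppose the image of each $N_k$ in $\Sigma_k$ contains the alternating group.

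1. We have $U\subseteq\Phi(\Gamma_m')$.
2. An element $((x_A),w)$ lies in $\Phi(\Gamma_m)$ if and only if there are $b_D\in\mathbb F_2$, for $D\subseteq[m]$ with $|D|\ge2$, with the following two properties. For $|D|=2$, we have $b_D=1$ exactly when $w$ inverts $D$. For all $A\in\mathcal A_m$ and $\psi\in X(G_{|A|})$,
$$\psi(x_A)=\sum_{D\subseteq A,\ |D|\ge2}\widehat\psi(|D|)\,b_D.\tag{5}$$

*Proof.* (1) We prove $U_A\subseteq\Phi(\Gamma_m')$ by downward induction on $k=|A|$. Conjugation by $\Phi(h)$ preserves $\Phi(\Gamma_m')$ and carries $U_A$ to $U_{A\bar h}$. So we may take $A=[k]$.

Let $c\in G_k'$. By Lemma 2.1, $c$ is the image of some $b\in B_k\cap\Gamma_k'$. A word for $b$ also defines an element $\tilde b\in\Pi_m\cap\Gamma_m'$. The strands beyond $k$ never move, so $\tilde b|_C$ and $b|_{C\cap[k]}$ are the same word. Hence the $C$-coordinate of $\Phi(\tilde b)$

* is $1$ if $C\not\supseteq[k]$;
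* is $c$ if $C=[k]$;
* lies in $G_{|C|}'$ if $C\supsetneq[k]$.

The induction hypothesis lets us cancel the coordinates of the last kind. This proves (1).

(2) If the element is $\Phi(g)$, take $b_D=\alpha_D(g)$ and apply Lemma 2.2.

Conversely, suppose the $b_D$ exist. Choose $h$ with $\bar h=w$. By Lemma 2.3, choose $g\in\Pi_m$ with $\alpha_D(g)=b_D+\alpha_D(h)$ for all $D\in\mathcal A_m$. By (2), $\alpha_D(gh)=b_D$ for all $D$ with $|D|\ge2$.

By Lemma 2.2 and (5), every $\psi\in X(G_{|A|})$ takes the same value on $x_A$ as on the $A$-coordinate of $\Phi(gh)$. So $((x_A),w)$ differs from $\Phi(gh)$ by an element of $U$. Now apply part 1. $\square$

## 4. Proof of Theorem A

We use induction on $n$. The case $n=2$ is trivial, so let $n\ge3$.

Encode $\pi=LnR\in S_n$ as $(A,\lambda,\rho)$. Here $A\subseteq[m]$ is the set of entries of $L$, and $\lambda,\rho$ are the standardizations of $L,R$. Every triple with $\lambda\in S_{|A|}$ and $\rho\in S_{m-|A|}$ occurs exactly once.

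The group $W=W(\mathscr P_3,\dots,\mathscr P_m)$ acts on these triples by
$$(A,\lambda,\rho)\cdot((x_D),w)=(Aw,\ \lambda x_A,\ \rho x_{[m]\setminus A}),$$
where $x_D=1$ for $|D|\le2$. This action is faithful. Indeed, an element acting trivially fixes every $A$, so $w=1$, and then each $x_A$ fixes every $\lambda$.

Take $G_k=\mathscr P_k$ in Section 3. We claim that $\Phi(t_i)$ acts as $p_i$ for $i\le m-1$.

* If $i$ and $i+1$ lie on opposite sides of $n$, then $p_i$ swaps them and changes neither standardization.
* If they lie on the same side, then $p_i$ acts on that side's standardization by the corresponding toggle. This action is trivial if the side has only two entries.

In both cases this is the action of $\Phi(t_i)$. Hence $\mathscr P_n=\Phi(\Gamma_m)$ as permutation groups on $S_n$.

**Part 2.** The kernel of $\Gamma_k\to\mathscr P_k$ contains $t_{k-1}$, so it maps onto $\Sigma_k$. Thus Proposition 3.1 applies. By induction, $X(\mathscr P_k)$ has basis $\varepsilon_1,\dots,\varepsilon_{k-2}$. So (5) reads
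$$\varepsilon_j(x_A)=\sum_{D\subseteq A,\ |D|\ge2}\binom{|D|-2}{|A|-1-j}b_D\qquad(1\le j\le|A|-2).$$
The terms with $|D|=2$ vanish, so these conditions do not involve $w$. For $j=1$, the equation says $b_A=\varepsilon_1(x_A)$. Substituting this into the other equations gives exactly (1). Thus $\Phi(\Gamma_m)=K_n\rtimes\Sigma_m$.

**Part 1.** The element $\Phi(g)$ determines each $\alpha_D(g)$. For $|D|=2$ it is read from $\bar g$, and for $|D|\ge3$ it is read from the $D$-coordinate. By Lemma 2.2 with $A=[m]$, the characters $\varepsilon_1,\dots,\varepsilon_{m-1}$ therefore factor through $\mathscr P_n$. Since $\mathscr P_n$ is generated by $m-1=n-2$ involutions, part 1 follows.

**Part 3.** In (1), the bits $\varepsilon_1(x_A)$ may be chosen freely. They then determine each $x_A$ modulo $\mathscr P_{|A|}'$. Hence
$$|K_n|=\prod_{A\in\mathcal A_m}2\,|\mathscr P_{|A|}'|.$$
Since $|\mathscr P_k'|=|\mathscr P_k|/2^{k-2}$, this gives the order formula.

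For the growth rate, put $a_n=\log(|\mathscr P_n|/2^{n-3})$ for $n\ge3$. For $n\ge4$ we have
$$a_n=f_n+\sum_{k=3}^{n-1}\binom{n-1}k a_k,\qquad \mathrm{Bell}_n=d_n+\sum_{k=3}^{n-1}\binom{n-1}k\mathrm{Bell}_k,$$
where $0\le f_n\le\log((n-1)!)$ and $d_n=1+(n-1)^2<\mathrm{Bell}_n$. So $u_n=a_n/\mathrm{Bell}_n$ satisfies
$$\Big(1-\frac{d_n}{\mathrm{Bell}_n}\Big)\min_{3\le k<n}u_k\ \le\ u_n\ \le\ \max_{3\le k<n}u_k+\frac{f_n}{\mathrm{Bell}_n}.$$
Both error terms are summable, because $\mathrm{Bell}_n\ge2^{n-1}$. Since $u_3>0$, the sequence $u_n$ stays between two positive constants. $\square$

**Example.** For $n=5$, the only equation is $\varepsilon_2(x_{[4]})=\sum_{|D|=3}\varepsilon_1(x_D)$. We have $\mathscr P_4=\ker\varepsilon_2\times\langle(p_1p_2)^3\rangle$ with $\ker\varepsilon_2\cong\Sigma_3$. Therefore
$$\mathscr P_5\cong\Sigma_3\times(C_2\wr\Sigma_4).$$

## 5. Individual skeletons and series-parallel posets

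For a set $\mathcal F$ of $m$-element posets, let $G(\mathcal F)$ be the permutation group induced by $\Gamma_m$ on the disjoint union of their sets of linear extensions. It is trivial if $\mathcal F$ is empty. Write $X(\mathcal F)=X(G(\mathcal F))$, so that
$$|G(\mathcal F)|=2^{\dim X(\mathcal F)}\,|G(\mathcal F)'|.$$
For $A\subseteq[m]$ with $|A|\ge2$ and $\psi\in\mathbb F_2^{|A|-1}$, define
$$v(\psi,A)=\sum_{D\subseteq A,\ |D|\ge3}\widehat\psi(|D|)\,e_D\in\mathbb F_2^{\mathcal A_m}.$$

**Theorem 5.1.**

**(Parallel step.)** Suppose some member of $\mathcal F$ is disconnected. Suppose also that every connected component of every member is a point or a nontrivial ordinal sum. Let $\mathcal C_k$ be the set of $k$-element components, let $G_k=G(\mathcal C_k)$, and put
$$V=\operatorname{span}\{v(\psi,A):A\in\mathcal A_m,\ \psi\in X(\mathcal C_{|A|})\}.$$
Then $G(\mathcal F)$ is the subgroup of $W(G_3,\dots,G_m)$ described in Proposition 3.1(2). It has a normal series with factors
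$$\prod_{k=3}^m(G_k')^{\binom mk},\qquad C_2^{\dim V},\qquad\Sigma_m.$$
Moreover, $X(\mathcal F)=\{\chi\in\mathbb F_2^{m-1}:v(\chi,[m])\in V\}$.

**(Series step.)** Suppose every member of $\mathcal F$ is an ordinal sum of one or more posets, each a point or disconnected. For an interval $I\subseteq[m]$ with $|I|\ge2$, let $\mathcal F_I$ be the set of disconnected summands that receive the labels $I$. Then $G(\mathcal F)\le\prod_IG(\mathcal F_I)$, and
$$G(\mathcal F)'=\prod_IG(\mathcal F_I)',\qquad X(\mathcal F)=\sum_IX(\mathcal F_I).$$
Here $X(\mathcal F_I)$ is placed in coordinates $\min I,\dots,\max I-1$.

A series-parallel poset is built from points by disjoint unions and ordinal sums. For such posets the two steps can be applied alternately, and each series step followed by a parallel step reduces the size. The theorem therefore determines the group, its order and its composition factors. The only computation required is linear algebra over $\mathbb F_2$.

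*Proof.* We begin with two observations.

First, encode a linear extension of a poset by the label sets $A_r$ of its components and the standardized linear extensions $\ell_r$ of those components. Checking on generators as in Section 4 shows that $g$ acts by
$$(A_r,\ell_r)_r\longmapsto(A_r\bar g,\ \ell_r\cdot g|_{A_r})_r.\tag{6}$$
In particular, $B_k$ acts trivially for every disconnected $k$-element poset.

Second, for $k\ge3$, let $L_k$ and $R_k$ be the normal closures of $t_1$ and $t_{k-1}$ in $\Gamma_k$. Put
$$M_k=[L_k,R_k]\subseteq L_k\cap R_k\cap\Gamma_k'.$$
The image of $M_k$ in $\Sigma_k$ is the alternating group.

The linear extensions of a nontrivial ordinal sum $P_1\oplus P_2$ with $k$ elements are pairs of linear extensions, and $\Gamma_k$ acts on the two entries separately. The subgroup $L_k$ fixes the second entry and $R_k$ fixes the first. So $M_k$ acts trivially for every nontrivial ordinal sum.

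*Parallel step.* A disconnected member has a component of size strictly between $0$ and $m$, and $\Sigma_m$ acts faithfully on subsets of that size. Components of size at most $2$ have only one linear extension. By (6), $g$ therefore acts trivially if and only if $\Phi(g)=1$. So $G(\mathcal F)\cong\Phi(\Gamma_m)$. The kernel of $\Gamma_k\to G_k$ contains $M_k$, so Proposition 3.1 applies.

For $g\in\Pi_m$, Lemma 2.2 gives $\psi(g|_A)=v(\psi,A)\cdot\alpha(g)$. Hence
$$\Phi^{-1}(U)=\{g\in\Pi_m:\alpha(g)\in V^\perp\}.$$
By Lemma 2.3, $\Phi(\Pi_m)/U\cong\mathbb F_2^{\mathcal A_m}/V^\perp$, which has dimension $\dim V$. The required series is $1\le U\le\Phi(\Pi_m)\le\Phi(\Gamma_m)$.

Since $U\subseteq\Phi(\Gamma_m')$, a character $\chi$ factors through $\Phi$ if and only if it vanishes on $\Phi^{-1}(U)$. This says that $v(\chi,[m])\in V^{\perp\perp}=V$.

*Series step.* Let $\kappa_I:\Gamma_m\to G(\mathcal F_I)$ be the action on the summands labelled by $I$. It sends $t_i$ to $t_{i-\min I+1}$ if $i,i+1\in I$, and to $1$ otherwise. The group $G(\mathcal F)$ is the image of $(\kappa_I)_I$. In particular, $G(\mathcal F)'\subseteq\prod_IG(\mathcal F_I)'$.

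We show that $G(\mathcal F)'$ contains each factor $G(\mathcal F_I)'$, by downward induction on $k=|I|$. For $k=2$ the factor is trivial.

Let $k\ge3$ and $c\in G(\mathcal F_I)'$. Lemma 2.1 gives $\Gamma_k'\subseteq B_kM_k$, and $B_k$ maps trivially to $G(\mathcal F_I)$. So $c$ is the image of some $h\in M_k$. Shift the indices of $h$ into $I$ to obtain $\tilde h\in\Gamma_m'$ with $\kappa_I(\tilde h)=c$.

An interval $J\not\supseteq I$ misses an endpoint of $I$. Then $\kappa_J$ kills the shifted $t_1$ or the shifted $t_{k-1}$, so $\kappa_J(\tilde h)=1$. For $J\supsetneq I$, the coordinate $\kappa_J(\tilde h)$ lies in $G(\mathcal F_J)'$ and can be cancelled by induction. This proves the formula for $G(\mathcal F)'$.

It follows that $G(\mathcal F)/G(\mathcal F)'$ embeds in the vector space $\prod_IG(\mathcal F_I)/G(\mathcal F_I)'$. Every character extends to that space, which gives the formula for $X(\mathcal F)$. $\square$

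*Proof of Theorem B.* We use induction on $n$, the cases $n\le2$ being trivial. Deleting the roots turns $\mathcal T$ into a set $\mathcal F$ of forests on $m=n-1$ vertices with the same group.

If every forest in $\mathcal F$ is connected, the profiles of $\mathcal T$ are those of $\mathcal F$ with $n$ prepended. The exponents do not change, so the claim follows by induction.

Otherwise the parallel step applies, since a rooted tree is a point or a nontrivial ordinal sum. Apart from copies of $C_2$, the composition factors are those of $\Sigma_{n-1}$ together with $\binom{n-1}k$ copies of those of $G(\mathcal C_k)$, for each $k$. The profiles of $\mathcal T$ are $(n)$ together with the profiles of the sets $\mathcal C_k$ with $n$ prepended. The claim again follows by induction. $\square$

**Example.** Consider the skeleton of $1243576$. Deleting the root leaves a point and the skeleton of $12435$. The latter has group $\Sigma_3$, with character space spanned by $\psi=(1,1,0,0)$.

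Here $(\widehat\psi(3),\widehat\psi(4),\widehat\psi(5))=(0,1,0)$. After taking complements, $V$ is the row space of the vertex–edge incidence matrix of the complete graph on six vertices, so $\dim V=5$. On this orbit of size $18$, the group $\mathscr P_7$ therefore induces a group of order $3^6\cdot2^5\cdot6!$. It has index $2$ in $\Sigma_3\wr\Sigma_6$.

## 6. Proof of Theorem C

We use the relabelling idea of Albert and Bouvel [1].

**Part 1.** Suppose $\pi$ and $\pi'$ have the same skeleton. Then on every interval of positions, they attain their maxima at the same position. This follows by induction from the decomposition $LMR$. Let $\theta$ be the relabelling of values defined by $\theta(\pi_i)=\pi_i'$.

Let $F$ be contiguous and let $F(\sigma)=\pi$. Take a vertex $v$ of the tree of $\sigma$. Its subtree occupies an interval of positions in $\pi$, and the maximum of $\pi$ on that interval is at the position of $v$. The same is therefore true of $\pi'$.

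So the tree of $\sigma$ remains decreasing after relabelling by $\theta$. This means that $\theta(\sigma)$ has the same skeleton as $\sigma$, and that $F(\theta(\sigma))=\pi'$.

The pair $\sigma,\theta(\sigma)$ determines the same relabelling $\theta$, so we can apply this argument to $F_r,\dots,F_1$ in turn. Thus $\sigma\mapsto\theta(\sigma)$ is a history-preserving map $\mathfrak f^{-1}(\pi)\to\mathfrak f^{-1}(\pi')$. Relabelling by $\theta^{-1}$ is its inverse.

A permutation is determined by its skeleton and its image under a given reading. Hence distinct elements of one fibre of $\mathfrak f$ have distinct histories, which proves uniqueness.

Finally, suppose $\sigma$ and $\sigma'$ have the same history. Then $\mathfrak f(\sigma)$ and $\mathfrak f(\sigma')$ have the same skeleton, and the corresponding bijection must send $\sigma$ to $\sigma'$. So the statistics preserved by all the bijections are exactly the functions of the history.

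**Part 2.** Since $F$ is not contiguous, some skeleton $T$ has a vertex $v$, a proper descendant $u$ of $v$, and a vertex $z$ outside the subtree of $v$, such that $z$ is read between $u$ and $v$. Some edge on the path from $u$ to $v$ has its ends read on opposite sides of $z$. So we may assume that $u$ is a child of $v$.

Let $k$ be the size of the subtree of $v$. Choose a decreasing labelling of $T$ that gives this subtree the labels $1,\dots,k$, with $v$ labelled $k$ and $u$ labelled $k-1$. Let $\sigma$ be the corresponding permutation, and put $\pi=F(\sigma)$.

The label of $z$ exceeds $k$ and lies between $k-1$ and $k$ in $\pi$. So $\pi'=p_{k-1}(\pi)$ is obtained by swapping $k-1$ and $k$, and it has the same skeleton as $\pi$. A preimage of $\pi'$ with skeleton $T$ would label $u$ by $k$ and its parent $v$ by $k-1$, which is impossible. $\square$

## 7. Proof of Theorem D

Number the vertices of the skeleton by their positions $1,\dots,n$ in $\pi$, that is, in in-order. Let $\ell(j)$ be the first vertex in the subtree of $j$. For $i\le j$, the entry $\pi_j$ is the maximum of $\pi_i\cdots\pi_j$ exactly when $\ell(j)\le i$.

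For a polynomial $f(x)$, let $\Delta f$ be the sum of the terms of $(x+2+x^{-1})f(x)$ with positive exponent. Set $Q_{i,i-1}=1$, and for $i\le j$ set
$$Q_{i,j}=\begin{cases}\displaystyle\sum_{r=i-1}^{j-1}(\Delta Q_{i,r})\,Q_{r+1,j-1}&\text{if }\ell(j)\le i,\\[2mm] 0&\text{otherwise.}\end{cases}\tag{7}$$
We claim that $|s^{-2}(\pi)|$ is the coefficient of $x$ in $Q_{1,n}$.

For a word $\tau$ with distinct entries, let $P_\tau=\sum x^k$. The sum runs over all tuples $(\sigma_1,\dots,\sigma_k)$ of nonempty words with $s(\sigma_1)\cdots s(\sigma_k)=\tau$. The empty word has $P_\tau=1$. For nonempty $\tau$, the coefficient of $x$ in $P_\tau$ is $|s^{-1}(\tau)|$.

Write $\tau=LMR$ with $M$ largest. The entry $M$ must end one of the words $s(\sigma_i)$, so $P_\tau=P_{LM}P_R$. Each tuple for $LM$ arises in exactly one way from a tuple $(\sigma_1,\dots,\sigma_k)$ for $L$, by one of the following operations:

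* append the one-letter word $M$;
* if $k\ge1$, replace $\sigma_k$ by $\sigma_kM$ or by $M\sigma_k$;
* if $k\ge2$, replace the last two words by $\sigma_{k-1}M\sigma_k$.

Hence $P_{LM}=\Delta P_L$, and $P_{LMR}=(\Delta P_L)P_R$.

Now consider the sums $\sum P_\tau$ over $\tau\in s^{-1}(\pi_i\cdots\pi_j)$. For $i\le j$, the sum is zero unless $\pi_j$ is the maximum of $\pi_i\cdots\pi_j$. In that case the preimages are the words $L\pi_jR$ with
$$s(L)=\pi_i\cdots\pi_r,\qquad s(R)=\pi_{r+1}\cdots\pi_{j-1},$$
for some $r$ with $i-1\le r\le j-1$. Since $\Delta$ is linear, these sums satisfy (7), so they equal $Q_{i,j}$. Taking the coefficient of $x$ in $Q_{1,n}$ proves the claim.

The recurrence uses $O(n^3)$ products of polynomials of degree at most $n$, hence $O(n^5)$ arithmetic operations. $\square$

For the identity permutations with $n\le5$, recurrence (7) gives $1,2,6,22,91$, the known numbers of $2$-stack-sortable permutations.
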